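# A short proof of Alesker's theorem on the quaternionic Monge–Ampère equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alesker proved that the Dirichlet problem for the quaternionic Monge–Ampère equation with continuous data has a unique continuous solution on every bounded strictly pseudoconvex domain. We give an elementary, self-contained proof that needs no smooth solvability theory. The boundary condition is replaced by an obstacle, namely a subsolution plus a compactly supported bump. Translations alone show that the envelope below this obstacle is $C^{1,1}$, and these envelopes converge uniformly to the solution.

## 1. Introduction

Identify $\mathbb H^n$ with $\mathbb R^{4n}$ by writing $q_i=\sum_{\alpha=0}^3e_\alpha x_i^\alpha$, where $e_0=1,e_1,e_2,e_3$ are the quaternion units. The quaternionic Hessian of a real function $v$ is the hyperhermitian matrix

$$
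(Hv)_{ij}=\frac{\partial^2v}{\partial\bar q_i\,\partial q_j}
=\sum_{\alpha,\gamma}e_\alpha\bar e_\gamma\,\frac{\partial^2v}{\partial x_i^\alpha\,\partial x_j^\gamma}.
$$

We write $\det$ for the Moore determinant. An upper semicontinuous function is *plurisubharmonic* (psh) if it is subharmonic on every right quaternionic line $\{x+a\lambda:\lambda\in\mathbb H\}$.

The Monge–Ampère measure $\operatorname{MA}(v)$ of a continuous psh function was introduced in [A1]. It is defined locally and is characterized by the following property.

**(M)** $\operatorname{MA}(v)=\det(Hv)\,dx$ if $v\in C^2$, and $\operatorname{MA}(v_j)\to\operatorname{MA}(v)$ weakly if $v_j\to v$ locally uniformly.

A bounded domain $\Omega$ with smooth boundary is *strictly pseudoconvex* if each $\zeta\in\partial\Omega$ has a neighborhood $O$ and a smooth function $\rho$ on $O$ with $H\rho>0$, $\Omega\cap O=\{\rho<0\}$, $\rho(\zeta)=0$ and $\nabla\rho(\zeta)\ne0$.

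**Theorem** (Alesker [A2, Theorem 0.1.3]). *Let $\Omega\subset\mathbb H^n$ be a bounded strictly pseudoconvex domain. Let $f\in C(\overline\Omega)$ with $f\ge0$, and let $\phi\in C(\partial\Omega)$. There is a unique $u\in C(\overline\Omega)$, psh in $\Omega$, such that*

$$
\operatorname{MA}(u)=f\,dx\ \text{ in }\Omega,\qquad u=\phi\ \text{ on }\partial\Omega .
$$

### Previous proofs

The difficulty is to show that the upper envelope of subsolutions satisfies $\operatorname{MA}(u)\le f\,dx$ as measures, and in particular has no singular part. The proofs known to me obtain this from the existence of smooth solutions.

- Alesker [A2] first solves the smooth problem in a ball. He uses the continuity method, boundary second derivative estimates modeled on [CKNS], and the global $C^{2,\alpha}$ theory of concave elliptic equations. He then adapts the Bedford–Taylor scheme [BT1], which uses concave functions of matrix-valued measures, a separate continuity proof for the envelope, and balayage.
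- Zhu [Z] extended smooth solvability to strictly pseudoconvex domains; see also Ma–Zhu [MZ]. The theorem follows from this by approximation and comparison, but the a priori estimates and the regularity theory are still needed.
- Harvey and Lawson [HL1, HL2] solve the problem in the viscosity sense. Wan and Wang [WW] show that viscosity solutions are solutions in the sense of measures, but their proof invokes the theorem above.

In the complex case, Bedford and Taylor avoid smooth solutions by deriving a $C^{1,1}$ estimate from the automorphisms of the ball. Diffeomorphisms preserving quaternionic psh functions are affine [A2, §2.2], so that argument does not transfer directly. For the homogeneous equation in two octonionic variables, Wang [W] recently overcame the analogous problem with a weighted transformation law.

### What is new

The new step is to approximate the Dirichlet problem by obstacle problems for which translations suffice. Translating a function destroys a boundary condition. In contrast, an inequality $v\le h$ with $h\in C^2$ survives averaging over the translations by $y$ and $-y$, up to an error $O(|y|^2)$.

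We take $h=\psi+\chi$. Here $\psi$ is a subsolution with nearly the right boundary values, and $\chi$ is a tall, compactly supported bump. The envelope of subsolutions below $h$ is $C^{1,1}$, solves the equation away from the boundary, and is uniformly close to the Dirichlet envelope. Its $C^{1,1}$ bound may blow up as the approximation improves. This is harmless because (M) requires only uniform convergence.

The proof works directly on $\Omega$ and gives continuity and the equation at the same time. It uses no continuity method, boundary derivative estimate, Evans–Krylov or Schauder theory, viscosity theory, or automorphism of the ball. Beyond linear algebra and calculus, existence needs only (M), the maximum principle for the Laplacian, and the differentiation theorems of Lebesgue and Rademacher.

Existence is proved in §§3–4. Property (M) and uniqueness were known from [A1]; we prove them in §5 so that no result of quaternionic potential theory is assumed. The smooth solvability theorem for the ball [A2, Theorem 0.1.4] is neither used nor reproved.

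Several individual devices are classical. Bounding second differences of an envelope, and then perturbing at a point of twice differentiability, goes back to [BT1]. Berman [Be, Proposition 2.1] used translations in this way for psh envelopes on all of $\mathbb C^n$. Obstacle problems are used to approximate psh functions in [HLP]. The regularized maximum is standard [D], and the barriers are of Bremermann's type [Br].

## 2. Smooth subsolutions

We use the following standard linear algebra [A1, §1.1]. Hyperhermitian matrices are unitarily diagonalizable with real eigenvalues. The Moore determinant is a real homogeneous polynomial of degree $n$ on these matrices. It agrees with the usual determinant on real symmetric matrices and satisfies

$$
\det(XAX^*)=\det A\cdot\det(XX^*) \tag{1}
$$

for every quaternionic $n\times n$ matrix $X$.

For $A\ge0$ put $F(A)=(\det A)^{1/n}$. Then $F$ is homogeneous of degree one, $F(I)=1$, and

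$$
F(A+B)\ge F(A)+F(B)\qquad(A,B\ge0). \tag{2}
$$

Indeed, by continuity we may assume $A>0$, and by (1) that $A=I$ and $B$ is diagonal. Then (2) reads $\prod(1+\lambda_i)^{1/n}\ge1+\prod\lambda_i^{1/n}$, which follows from the arithmetic–geometric mean inequality.

The matrix $Hv$ is a linear function of the real Hessian $\nabla^2v$. This linear map sends $\xi\otimes\xi$ to $\xi\xi^*\ge0$, where $\xi\in\mathbb R^{4n}$ is regarded as a column in $\mathbb H^n$. Also $\operatorname{tr}Hv=\Delta v$ and $H(|x|^2)=8I$.

The Laplacian of $\lambda\mapsto v(x+a\lambda)$ at $0$ is $a^*Hv(x)\,a$, since both quantities equal $|\xi^*a|^2$ when $\nabla^2v(x)=\xi\otimes\xi$. So a $C^2$ function is psh exactly when $Hv\ge0$. By the sub-mean value inequality, continuous psh functions are stable under sums, maxima, mollification and locally uniform limits.

**Definition.** Given a function $g\ge0$, a *$g$-subsolution* on an open set is a $C^2$ function $v$ with $Hv\ge0$ and $F(Hv)\ge g$. Let $\mathcal S(g)$ be the set of $v\in C(\overline\Omega)$ that are $g$-subsolutions in $\Omega$.

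Fix $R$ so large that $\beta(x)=|x|^2/8-R$ satisfies

$$
-R\le\beta\le-1\quad\text{on }\overline\Omega .
$$

Since $H\beta=I$, adding $t\beta$ with $t\ge0$ turns a $g$-subsolution into a $(g+t)$-subsolution.

For $\delta>0$, let $\theta$ be the convolution of $t\mapsto\max(t-2\delta,0)$ with an even nonnegative mollifier supported in $[-\delta,\delta]$. Define the *regularized maximum* by $v\vee_\delta p=v+\theta(p-v)$. Then

$$
\max(v,p)-2\delta\le v\vee_\delta p\le\max(v,p),
\qquad v\vee_\delta p=v\ \text{ where }p\le v+\delta. \tag{3}
$$

We have $0\le\theta'\le1$, $\theta''\ge0$, and

$$
H(v\vee_\delta p)=(1-\theta')Hv+\theta'Hp+\theta''\xi\xi^*,\qquad \xi=\nabla(p-v).
$$

By (2), if $v$ and $p$ are $g$-subsolutions, so is $v\vee_\delta p$.

**Lemma 1.** *Let $\mathcal G\subset C(\overline\Omega)$ be nonempty and closed under every $\vee_\delta$. Let $K\subset\overline\Omega$ be compact and let $p\in C(K)$ satisfy $p<\sup\mathcal G$ on $K$. Then some $v\in\mathcal G$ satisfies $p<v$ on $K$.*

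*Proof.* By compactness, $p<\max(v_1,\dots,v_m)$ on $K$ for finitely many $v_i\in\mathcal G$. Combine them using $\vee_\delta$ with $\delta$ small, and apply (3). ∎

## 3. The envelope below an obstacle

**Proposition 2.** *Let $0\le g\in C^2(\Omega)$, $\psi\in\mathcal S(g)$ and $0\le\chi\in C_c^\infty(\Omega)$. Put*

$$
h=\psi+\chi,\qquad \mathcal G=\{v\in\mathcal S(g):v\le h\},\qquad w=\sup\mathcal G .
$$

*Then $w\in C(\overline\Omega)\cap C^{1,1}_{\rm loc}(\Omega)$, $w$ is psh, and $\operatorname{MA}(w)=g^n\,dx$ on the open set $\{w<h\}$.*

*Proof.* We have $\psi\le w\le h$, so $w=h=\psi$ outside $\operatorname{supp}\chi$. The family $\mathcal G$ is closed under every $\vee_\delta$. We shall use the following observation twice.

**(∗)** *Let $U\Subset\Omega$ be open and let $p$ be a $g$-subsolution near $\overline U$. If $p\le h$ in $U$ and $p\le w$ on $\partial U$, then $p\le w$ in $U$.*

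To see this, let $\delta>0$. Lemma 1 gives $v\in\mathcal G$ with $p<v+\delta$ on $\partial U$. By (3), $v\vee_\delta p$ equals $v$ near $\partial U$. Extended by $v$ outside $U$, it belongs to $\mathcal G$. Hence $p-2\delta\le w$ in $U$, and (∗) follows.

*Step 1: second differences.* Let $U$ be any open set with $\operatorname{supp}\chi\subset U\Subset\Omega$. Write

$$
[v]_y(x)=\tfrac12\big(v(x+y)+v(x-y)\big).
$$

Since $g$ and $h$ are $C^2$, there is a constant $C>0$ such that, near $\overline U$ and for all small $y$,

$$
[g]_y\ge g-C|y|^2,\qquad [h]_y\le h+C|y|^2 .
$$

For such $y$ and for $v_1,v_2\in\mathcal G$, set

$$
p(x)=\tfrac12\big(v_1(x+y)+v_2(x-y)\big)+C|y|^2\beta(x).
$$

Near $\overline U$ we have $Hp\ge0$. By (2) and $\beta\le-1$,

$$
F(Hp)\ge[g]_y+C|y|^2\ge g,\qquad p\le[h]_y-C|y|^2\le h .
$$

Since $h=w$ on $\partial U$, (∗) gives $p\le w$ in $U$. Taking the supremum over $v_1$ and $v_2$ yields

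$$
[w]_y-w\le CR|y|^2\quad\text{in }U. \tag{4}
$$

*Step 2: regularity.* As a supremum of continuous functions, $w$ is lower semicontinuous. For $x\in U$, (4) then gives

$$
\limsup_{y\to0}w(x+y)\le2w(x)-\liminf_{y\to0}w(x-y)\le w(x).
$$

So $w$ is continuous in $U$, and hence on $\overline\Omega$. Lemma 1, applied to $w-\varepsilon$ for each $\varepsilon>0$, shows that $w$ is a uniform limit of members of $\mathcal G$. Thus $w$ is psh, and (M) gives

$$
\operatorname{MA}(w)\ge g^n\,dx .
$$

On compact subsets of $U$, the mollifications $w^\sigma$ are psh and satisfy (4) for small $\sigma$. Therefore the $4n$ eigenvalues of $\nabla^2w^\sigma$ are at most $2CR$, and their sum $\Delta w^\sigma$ is nonnegative. It follows that they are all bounded in absolute value by $8nCR$. The sets $U$ exhaust $\Omega$, so $w\in C^{1,1}_{\rm loc}(\Omega)$.

By Rademacher's theorem, $\nabla w$ is differentiable almost everywhere. By Lebesgue's differentiation theorem, $\nabla^2w^\sigma\to\nabla^2w$ almost everywhere. Hence $Hw\ge0$ almost everywhere, and (M) and dominated convergence give

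$$
\operatorname{MA}(w)=\det(Hw)\,dx .
$$

*Step 3: the equation.* It remains to show that $F(Hw)\le g$ almost everywhere on $\{w<h\}$. Suppose not. Then there is a point $x_0$ at which $\nabla w$ is differentiable and

$$
w(x_0)<h(x_0),\qquad Hw(x_0)\ge0,\qquad F(Hw(x_0))>g(x_0)\ge0 .
$$

In particular $Hw(x_0)>0$. Choose $c>0$ so small that $A=Hw(x_0)-8cI$ still satisfies $A>0$ and $F(A)>g(x_0)$.

Let $P$ be the second order Taylor polynomial of $w$ at $x_0$, so that $w=P+o(|x-x_0|^2)$. Put

$$
p(x)=P(x)+c\big(r^2/2-|x-x_0|^2\big).
$$

Then $Hp=A$. For small $r$, the function $p$ is a $g$-subsolution near $\overline B(x_0,r)$ and satisfies $p<h$ on this ball. On the boundary sphere, $p=P-cr^2/2\le w$. But $p(x_0)=w(x_0)+cr^2/2$, which contradicts (∗). ∎

## 4. Existence

Strict pseudoconvexity is used only in the next lemma.

**Lemma 3.** *For $\phi\in C(\partial\Omega)$ and constants $M\ge0$ and $\varepsilon>0$, there is $\psi\in\mathcal S(M)$ with $\phi-\varepsilon<\psi\le\phi$ on $\partial\Omega$.*

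*Proof.* Fix $\zeta\in\partial\Omega$ and take $\rho$ from the definition of strict pseudoconvexity. For small $r,c>0$, the function

$$
\tau=\rho+c\big(r^2/2-|x-\zeta|^2\big)
$$

is psh near the closure of $B=B(\zeta,r)$. It is negative on $\overline\Omega\cap\partial B$. Its maximum over $\overline\Omega\cap\overline B$ is positive and is attained only at $\zeta$.

Let $b=\max(\tau,0)^3$ on $\overline\Omega\cap B$, and $b=0$ on the rest of $\overline\Omega$. Then $b\in\mathcal S(0)$, and $b<b(\zeta)$ on $\overline\Omega\setminus\{\zeta\}$. For $t\ge0$, the function

$$
v=\phi(\zeta)-\varepsilon/2+M\big(\beta-\beta(\zeta)\big)+t\big(b-b(\zeta)\big)
$$

belongs to $\mathcal S(M)$. By continuity, $v\le\phi$ on a neighborhood of $\zeta$ in $\partial\Omega$ that does not depend on $t$. For large $t$, this also holds on the rest of $\partial\Omega$.

Thus the supremum of the family $\{v\in\mathcal S(M):v\le\phi\text{ on }\partial\Omega\}$ exceeds $\phi-\varepsilon$ at every boundary point. Apply Lemma 1 with $K=\partial\Omega$. ∎

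**Proof of existence.** Define

$$
\mathcal F=\{v\in\mathcal S(f^{1/n}):v\le\phi\text{ on }\partial\Omega\},\qquad u=\sup\mathcal F .
$$

By Lemma 3, $\mathcal F$ is nonempty and $u=\phi$ on $\partial\Omega$.

Fix $\varepsilon>0$ and choose a polynomial $g$ with

$$
f^{1/n}\le g\le f^{1/n}+\varepsilon\quad\text{on }\overline\Omega .
$$

Apply Lemma 3 with $M=\max_{\overline\Omega}g$ to $\phi$ and to $-\phi$. Call the resulting functions $\psi$ and $-\Psi$. For $v\in\mathcal F$, the function $v-\Psi$ is subharmonic in $\Omega$ and nonpositive on $\partial\Omega$. The maximum principle gives $u\le\Psi$.

On $\partial\Omega$ we have $\Psi<\phi+\varepsilon<\psi+2\varepsilon$. Hence both

$$
K=\{\Psi-\psi\ge2\varepsilon\}\quad\text{and}\quad
L_\varepsilon=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)\ge\varepsilon\}
$$

are compact subsets of $\Omega$. Choose $0\le\chi\in C_c^\infty(\Omega)$ with $\chi>\Psi-\psi$ on $K\cup L_\varepsilon$. The obstacle $h=\psi+\chi$ then satisfies

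$$
u\le h+2\varepsilon\ \text{ on }\overline\Omega,\qquad u<h\ \text{ on }L_\varepsilon. \tag{5}
$$

Let $\mathcal G$ and $w$ be as in Proposition 2. Since $g\ge f^{1/n}$, and $h=\psi\le\phi$ on $\partial\Omega$, we have $\mathcal G\subset\mathcal F$. Conversely, if $v\in\mathcal F$, then $v+2\varepsilon\beta$ is a $g$-subsolution, and $v+2\varepsilon\beta\le u-2\varepsilon\le h$ by (5). So $v+2\varepsilon\beta\in\mathcal G$. Taking suprema gives

$$
w\le u\le w+2R\varepsilon\quad\text{on }\overline\Omega. \tag{6}
$$

By (5) and (6), $w<h$ on $L_\varepsilon$. Proposition 2 therefore gives $\operatorname{MA}(w)=g^n\,dx$ on $L_\varepsilon$.

Now let $\varepsilon\to0$. By (6), the continuous psh functions $w$ converge to $u$ uniformly on $\overline\Omega$. So $u$ is continuous on $\overline\Omega$ and psh in $\Omega$. Moreover $g^n\to f$ uniformly and the sets $L_\varepsilon$ exhaust $\Omega$. By (M), $\operatorname{MA}(u)=f\,dx$. ∎

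## 5. The measure and uniqueness

This section is independent of §§3–4, and its results are due to Alesker [A1]. The proofs follow Chern–Levine–Nirenberg [CLN] and Bedford–Taylor [BT2]. Integration by parts is justified by a Fourier argument familiar from the theory of null Lagrangians [BCO].

### Construction of the measure and proof of (M)

Let $\det(A_1,\dots,A_n)$ be the symmetric multilinear form with $\det(A,\dots,A)=\det A$. If $\Xi$ has columns $\xi_1,\dots,\xi_n$, then (1) gives $\det(\sum t_i\xi_i\xi_i^*)=t_1\cdots t_n\det(\Xi\Xi^*)$ for real $t_i$. Hence

$$
n!\,\det(\xi_1\xi_1^*,\dots,\xi_n\xi_n^*)=\det(\Xi\Xi^*)\ge0. \tag{7}
$$

Every nonnegative matrix is a sum of matrices $\xi\xi^*$. So $\det(A_1,\dots,A_n)\ge0$ when all $A_i\ge0$. Consequently, if $-CI\le A\le CI$ and $A_2,\dots,A_n\ge0$, then

$$
|\det(A,A_2,\dots,A_n)|\le C\det(I,A_2,\dots,A_n). \tag{8}
$$

For smooth functions $v_0,\dots,v_n$ with $v_0$ compactly supported, we claim that

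$$
\int v_0\det(Hv_1,Hv_2,\dots,Hv_n)\,dx=\int v_1\det(Hv_0,Hv_2,\dots,Hv_n)\,dx. \tag{9}
$$

After multiplying by a cutoff, we may assume that all the $v_i$ have compact support. The mixed determinant is a constant coefficient multilinear expression in the real Hessians. By Fourier inversion and (7), the left side of (9) is a dimensional constant times

$$
\int\det(\Xi\Xi^*)\,\hat v_0(\xi_0)\hat v_1(\xi_1)\cdots\hat v_n(\xi_n)\,d\xi_1\cdots d\xi_n,
\qquad \xi_0=-\xi_1-\dots-\xi_n .
$$

The substitution $\xi_1\mapsto\xi_0$ preserves Lebesgue measure and exchanges $\xi_0$ and $\xi_1$. It replaces $\Xi$ by $\Xi E$, where $E$ is a real matrix of determinant $-1$. By (1), $\det(\Xi EE^*\Xi^*)=\det(\Xi\Xi^*)$. This proves (9).

Now consider smooth psh functions on an open set $V$, bounded in absolute value by a fixed $M$. For each compact $K\subset V$ and $0\le k\le n$, such functions satisfy

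$$
\int_K\det(Hv_1,\dots,Hv_k,I,\dots,I)\,dx\le C(K,V,M). \tag{10}
$$

This is clear for $k=0$. For the induction step, take $0\le\eta\in C_c^\infty(V)$ with $\eta=1$ on $K$, and recall that $I=H\beta$. By (9) and (8),

$$
\int\eta\det(Hv_1,\dots,Hv_k,I,\dots,I)\,dx
\le C_\eta M\int_{\operatorname{supp}\eta}\det(Hv_2,\dots,Hv_k,I,\dots,I)\,dx ,
$$

and the last integral is bounded by the induction hypothesis.

For two such functions $v,w$ and any $\eta\in C_c^\infty(V)$, telescoping and (9) give

$$
\int\eta\,(\det Hv-\det Hw)\,dx
=\sum_{k=0}^{n-1}\int(v-w)\det\big(H\eta,\underbrace{Hv,\dots,Hv}_{k},\underbrace{Hw,\dots,Hw}_{n-1-k}\big)\,dx. \tag{11}
$$

By (8) and (10), the absolute value of (11) is at most $C(\eta,V,M)\sup_V|v-w|$.

Apply this bound locally to the mollifications $v^\sigma$ of a continuous psh function $v$. It shows that $\det Hv^\sigma$ converges in the sense of distributions. The limit is nonnegative, so it is a Radon measure, which we denote by $\operatorname{MA}(v)$. The construction is local and gives $\det(Hv)\,dx$ when $v\in C^2$. The bound passes to the limit:

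$$
\Big|\int\eta\operatorname{MA}(v)-\int\eta\operatorname{MA}(w)\Big|\le C(\eta,V,M)\sup_V|v-w|
$$

for continuous psh functions $v,w$ with $|v|,|w|\le M$ on $V$. This proves (M). ∎

We record two consequences for continuous psh functions on $\Omega$.

**(a)** $\operatorname{MA}(v+\varepsilon\beta)\ge\operatorname{MA}(v)+\varepsilon^n\,dx$ for $\varepsilon>0$. This follows by mollification from $\det(A+\varepsilon I)\ge\det A+\varepsilon^n$ for $A\ge0$.

**(b)** If $v=w$ outside a compact set $K\subset\Omega$, then $\operatorname{MA}(v)(K)=\operatorname{MA}(w)(K)$. Indeed, take $\eta=1$ near $K$. The right side of (11) vanishes for $v^\sigma,w^\sigma$ when $\sigma$ is small. So $\int\eta\operatorname{MA}(v)=\int\eta\operatorname{MA}(w)$, and the two measures agree outside $K$.

### Proof of uniqueness

Let $u$ and $v$ be solutions, and suppose that $v>u$ somewhere. For small $\varepsilon>0$, the open set $G=\{v+\varepsilon\beta>u\}$ is nonempty. Since $\beta\le-1$ and $u=v$ on $\partial\Omega$, the set $K=\{v+\varepsilon\beta\ge u\}$ is a compact subset of $\Omega$.

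The sets $K\setminus G$ are disjoint for distinct $\varepsilon$. We may therefore choose $\varepsilon$ so that $K\setminus G$ has Lebesgue measure zero.

The function $w=\max(u,v+\varepsilon\beta)$ equals $u$ outside $K$ and equals $v+\varepsilon\beta$ on $G$. By (b) and then (a),

$$
\int_Gf\,dx=\operatorname{MA}(u)(K)=\operatorname{MA}(w)(K)
\ge\operatorname{MA}(v+\varepsilon\beta)(G)\ge\int_Gf\,dx+\varepsilon^n|G| .
$$

This is a contradiction. Hence $v\le u$, and by symmetry $v=u$. The proof of the theorem is complete. ∎

**Remark.** The boundary of $\Omega$ entered only through the functions $b$ in Lemma 3. The proof therefore applies to every bounded open set for which each $\zeta\in\partial\Omega$ is the unique maximum point of some $b\in\mathcal S(0)$. This includes finite intersections of strictly pseudoconvex domains.

## References

Statement numbers in [A1], [A2] and [Be] refer to the arXiv versions.

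[A1] S. Alesker, *Non-commutative linear algebra and plurisubharmonic functions of quaternionic variables*, Bull. Sci. Math. 127 (2003), 1–35. arXiv:math/0104209.

[A2] S. Alesker, *Quaternionic Monge–Ampère equations*, J. Geom. Anal. 13 (2003), 205–238. arXiv:math/0208005.

[BCO] J. M. Ball, J. C. Currie and P. J. Olver, *Null Lagrangians, weak continuity, and variational problems of arbitrary order*, J. Funct. Anal. 41 (1981), 135–174.

[BT1] E. Bedford and B. A. Taylor, *The Dirichlet problem for a complex Monge–Ampère equation*, Invent. Math. 37 (1976), 1–44.

[BT2] E. Bedford and B. A. Taylor, *A new capacity for plurisubharmonic functions*, Acta Math. 149 (1982), 1–40.

[Be] R. Berman, *Bergman kernels for weighted polynomials and weighted equilibrium measures of $\mathbb C^n$*, arXiv:math/0702357.

[Br] H. J. Bremermann, *On a generalized Dirichlet problem for plurisubharmonic functions and pseudo-convex domains. Characterization of Šilov boundaries*, Trans. Amer. Math. Soc. 91 (1959), 246–276.

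[CKNS] L. Caffarelli, J. J. Kohn, L. Nirenberg and J. Spruck, *The Dirichlet problem for nonlinear second-order elliptic equations II*, Comm. Pure Appl. Math. 38 (1985), 209–252.

[CLN] S. S. Chern, H. I. Levine and L. Nirenberg, *Intrinsic norms on a complex manifold*, in Global Analysis (Papers in Honor of K. Kodaira), Univ. Tokyo Press, 1969, 119–139.

[D] J.-P. Demailly, *Complex Analytic and Differential Geometry*, online book, Chapter I, §5.

[HL1] F. R. Harvey and H. B. Lawson, Jr., *Dirichlet duality and the nonlinear Dirichlet problem*, Comm. Pure Appl. Math. 62 (2009), 396–443.

[HL2] F. R. Harvey and H. B. Lawson, Jr., *The inhomogeneous Dirichlet problem for natural operators on manifolds*, arXiv:1805.11121.

[HLP] F. R. Harvey, H. B. Lawson, Jr. and S. Pliś, *Smooth approximation of plurisubharmonic functions on almost complex manifolds*, arXiv:1411.7137.

[MZ] X.-N. Ma and J. Zhu, *The Dirichlet problem for quaternionic Monge–Ampère equations on flat quaternionic quotients*, arXiv:2611.03214.

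[W] W. Wang, *On octonionic Monge–Ampère equation and pluripotential theory associated to octonionic plurisubharmonic functions of two variables*, arXiv:2601.08437.

[WW] D. Wan and W. Wang, *Viscosity solutions to quaternionic Monge–Ampère equations*, arXiv:1506.03934.

[Z] J. Zhu, *Dirichlet problem of quaternionic Monge–Ampère equations*, arXiv:1403.3197.
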